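\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Opic}{\mbox{\bfseries\upshape Opic-$2$-Cat}}
\newcommand{\Bicat}{\mbox{\bfseries\upshape Bicat}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ni}{\mathrm{Ni}}

\begin{document}

\title{Opetopic bicategories: a comparison without coherence theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng proved that opetopic 2-categories and classical bicategories,
each taken with their lax functors, form equivalent categories.  We
give a shorter proof, directly from the definitions.  The opetopic
2-category of a bicategory is specified by generators and relations,
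and one normal form for its 2-cells makes the comparison functor
surjective, full and faithful.  No coherence theorem is used, either
for bicategories or for lax functors.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The purpose of this paper is to simplify the proof of Cheng's
equivalence
\[ \Opic \simeq \Bicat \]
(\cite{che1}, Theorem 3.1).  On the left is her version of the
Baez--Dolan definition of weak 2-category (\cite{bd}); on the right is
the category of bicategories and lax functors.

Extracting a bicategory from an opetopic 2-category is an exercise
with universal properties.  The work lies in the other direction,
where there are two things to do.
\begin{enumerate}
\item[1)] From a bicategory we must produce 2-cells of every arity,
with a strictly associative composition.
\item[2)] We must extend each lax functor to all of these cells so
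that composition is preserved.
\end{enumerate}

Cheng builds the cells as equivalence classes using coherence for
bicategories, defines their composites by cases, and then extends lax
functors arity by arity.  The shortest alternative we know passes
through the equivalence between monoidal categories and representable
multicategories, taken with many objects (Hermida \cite{her},
Theorem 9.8; Leinster \cite{lei2}, Section 3.3).  There an $m$-ary cell
is a map out of a bracketed composite.  Task (1) is then settled by
Mac~Lane's coherence theorem, and task (2) by a further coherence
argument for functors.  Bourke and Lack \cite{bl} obtain a skew
generalisation using colax algebras and their description of free skew
monoidal categories, and Lobbia \cite{lob} derives finite versions from
these equivalences.  Hadzihasanovic \cite{had} treats a variant with
no nullary cells and with weak functors only.

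Here neither verification is needed.  Leinster observed that maps out
of the underlying multicategory of a monoidal category are described by
the lax functor axioms, with tensors replaced by commas (\cite{lei1},
Section 1.4).  We take this property as a \emph{definition}, that is,
as a presentation by generators and relations.  Composition is then
associative, and lax functors extend, by construction.  What remains is
to identify the cells that have been presented.  This takes two steps:
\begin{itemize}
\item every cell has a normal form, because brackets can be moved
(we never compare two ways of moving them);
\item the normal form is unique, because a bicategory acts faithfully
on its own 1-cells.
\end{itemize}

Section~\ref{defs} recalls the definitions.  In Section~\ref{prelim} we
dispose of the cells above dimension 2, unwind universality, and prove
the normal form.  In Section~\ref{bicat} we deduce the theorem and its
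weak and strict variants.  No result from the papers above is assumed.

\subsection*{Terminology}

All structures are small.  We compose 1-cells in diagrammatic order:
$f\colon A\to B$ and $g\colon B\to C$ give $f\otimes g\colon A\to C$.
Vertical composition of 2-cells is written by juxtaposition, from right
to left.  So a bicategory $\B$ has natural isomorphisms
\[ a\colon (f\otimes g)\otimes h\to f\otimes(g\otimes h),\qquad
   l\colon I\otimes f\to f,\qquad r\colon f\otimes I\to f \]
satisfying the pentagon $(1\otimes a)\,a\,(a\otimes1)=a\,a$ and the
triangle $(1\otimes l)\,a=r\otimes1$.

A lax functor $(G,\phi)$ consists of a function on 0-cells, functors on
hom-categories, and 2-cells $\phi\colon Gf\otimes Gg\to G(f\otimes g)$
and $\phi\colon I_{GA}\to GI_A$ such that
\begin{equation}\label{lax}
\begin{aligned}
G(\alpha\otimes\beta)\,\phi&=\phi\,(G\alpha\otimes G\beta), &\quad
Ga\;\phi\,(\phi\otimes1)&=\phi\,(1\otimes\phi)\,a,\\
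Gl\;\phi\,(\phi\otimes1)&=l, &
Gr\;\phi\,(1\otimes\phi)&=r.
\end{aligned}
\end{equation}

\subsection*{Acknowledgements}

Several ingredients are borrowed, besides Leinster's observation.
Lemmas~\ref{high} and~\ref{univ} spell out remarks made in \cite{che1}.
The bicategory $\zeta X$ is that of \cite{che1} and \cite{her}, as is
the method of checking its axioms against universal cells.  The action
in Lemma~\ref{cayley} is the Cayley representation with which Joyal and
Street prove coherence (\cite{js}), and the unit calculation there is
a form of Kelly's (\cite{kel}).  Wilson, Ghica and Zanasi \cite{wgz}
use generators and relations for the related purpose of strictifying a
monoidal category.  The contribution of this paper is the way these
are combined in Proposition~\ref{normal}, and its use for objects and
morphisms at once.

\section{Definitions}\label{defs}

Opetopic sets are defined in \cite{che2}, Section 2.1, by alternately
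labelling and slicing multicategories.  Frames and niches are taken
there up to isomorphism, so the symmetries do not appear when the
definition is written out, as follows.

An \emph{opetopic set} $X$ has a set $X(k)$ of \emph{$k$-cells} for
each $k\ge0$.  For $k\ge1$ each $k$-cell lies in a \emph{$k$-frame},
which specifies its source $(k-1)$-cells and its target $(k-1)$-cell.
\begin{itemize}
\item A 1-niche is a 0-cell.  A 1-frame is a pair $(A,B)$ of 0-cells,
and the frames $(A,B)$ and $(B,C)$ compose to $(A,C)$.
\item For $k\ge1$, a \emph{$(k+1)$-niche} is a finite tree $T$ of
$k$-cells, pasted target to source.  A tree with no nodes is a single
edge labelled by a $(k-1)$-cell.  Composing the frames of the nodes of
$T$ gives a $k$-frame $\partial T$.
\item A \emph{$(k+1)$-frame} is a pair $(T,\alpha)$, where $\alpha$ is
a $k$-cell in the frame $\partial T$.  Its sources are the nodes of $T$
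and its target is $\alpha$.  These frames compose by substituting trees
into nodes.  The identity frames are $(\langle\alpha\rangle,\alpha)$,
where $\langle\alpha\rangle$ is the tree with one node $\alpha$.
\end{itemize}
A cell in the frame $(T,\alpha)$ is written $T\to\alpha$, and is an
\emph{occupant} of $T$.  A \emph{morphism} of opetopic sets is a family
of functions on cells that respects frames.

In particular a 2-niche is a path $\Gamma=(f_1,\dots,f_m)$ of 1-cells,
possibly the empty path at a 0-cell, and a 3-niche is a planar tree of
2-cells.

\subsection{Universality}

We state the definitions of \cite{che1} for $n=2$.  They proceed by
downward induction on $k\ge1$.  A \emph{factorisation} of a $k$-cell
$\gamma$ \emph{through} $\alpha$ is a universal $(k+1)$-cell with
target $\gamma$ whose source has two nodes, $\alpha$ and some $\beta$.

\begin{definition}\label{ucell}
For $k>2$, a $k$-cell is \emph{universal} if its niche has no other
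occupant.  For $k\le2$, a $k$-cell $\alpha$ is \emph{universal} if
every occupant of its niche factorises through $\alpha$, with a unary
cell pasted at the target of $\alpha$, and all these factorisations are
universal.
\end{definition}

\begin{definition}\label{ufact}
Let $u$ be a factorisation of the $k$-cell $\gamma$ through $\alpha$,
with other node $\beta$.  For $k>2$ it is always \emph{universal}.
For $k\le2$ it is \emph{universal} if the following holds.  Let $v$ be
any $(k+1)$-cell whose frame is that of $u$ with $\beta$ replaced by
some $\beta'$ in the frame of $\beta$.  Then $v$ factorises through
$u$, with a unary cell $\beta'\to\beta$ pasted at $\beta$, and all
these factorisations are universal.
\end{definition}

\subsection{Opetopic 2-categories and multi-bicategories}

\begin{definition}\label{opic}
An opetopic set is an \emph{opetopic 2-category} if
\begin{enumerate}
\item[i)] each $k$-niche ($k\ge1$) is occupied by some universal cell;
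\item[ii)] a universal $(k+1)$-cell ($k\ge1$) whose sources are all
universal has a universal target.
\end{enumerate}
These form a full subcategory $\Opic$ of the category of opetopic sets.
\end{definition}

\begin{definition}
A \emph{multi-bicategory} $M$ has 0-, 1- and 2-cells as above, and
assigns to each tree $T$ of 2-cells a composite $|T|$ in the frame
$\partial T$.  We require
\begin{equation}\label{assoc}
|\langle\alpha\rangle|=\alpha,\qquad |T'|=|T|,
\end{equation}
whenever $T'$ arises from $T$ by replacing each node by a tree whose
composite is the label of that node.  Morphisms preserve frames and
composites.
\end{definition}

This is the many-object form of a multicategory.  Trees with no nodes
give identities $1_f$, and trees with two levels give an associative,
unital composition $\alpha(\beta_1,\dots,\beta_m)$.  We write
$M(\Gamma;g)$ for the set of 2-cells $\Gamma\to g$.  The 1-cells
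$A\to B$ and the unary 2-cells between them form a category $M(A,B)$.

\section{Preliminary results}\label{prelim}

\subsection{Cells above dimension 2}

For $k\ge3$, condition (i) of Definition~\ref{opic} says that each
$k$-niche has exactly one occupant.  All cells of these dimensions are
then universal, so (ii) holds for $k\ge3$.

\begin{lemma}\label{high}
Opetopic sets in which each niche of dimension at least $3$ has exactly
one occupant form a category equivalent to that of multi-bicategories.
The equivalence keeps the $0$-, $1$- and $2$-cells, and every
multi-bicategory is in its image.
\end{lemma}

\begin{proof}
Consider the maps $X(k)\to\Fr(k)\to\Ni(k)$ from cells to frames to
niches.  The hypothesis is that their composite is bijective for
$k\ge3$.  Note that the fibre of $\Fr(k+1)\to\Ni(k+1)$ over $T$ is the
fibre of $X(k)\to\Fr(k)$ over $\partial T$.

For $k=3$ the hypothesis identifies $X(3)$ with the graph in $\Fr(3)$
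of an operation $T\mapsto|T|$.  Hence $\Fr(4)\to\Ni(4)$ is injective.
It is surjective just when the graph contains the identity frames and
is closed under composition of frames, which is (\ref{assoc}).  So the
hypothesis for $k=4$ says that (\ref{assoc}) holds and that
$X(4)\to\Fr(4)$ is bijective.

If $X(k)\to\Fr(k)$ is bijective then so is $\Fr(k+1)\to\Ni(k+1)$, and
the hypothesis for $k+1$ says that $X(k+1)\to\Fr(k+1)$ is bijective.
Thus $X$ amounts to a multi-bicategory, with 3-cells recording its
composition and one cell in every higher frame.  A map of 0-, 1- and
2-cells therefore extends to a morphism of opetopic sets just when it
preserves composition, and it extends uniquely.
\end{proof}

From now on we regard multi-bicategories as opetopic sets in this way.

\subsection{Universal 2-cells and 1-cells}

\begin{lemma}\label{univ}
Let $M$ be a multi-bicategory.
\begin{enumerate}
\item[i)] A $2$-cell $u\colon\Gamma\to f$ is universal if and only if
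$\beta\mapsto\beta u$ is a bijection $M(f;g)\to M(\Gamma;g)$ for
all $g$.
\item[ii)] A $1$-cell $f\colon A\to B$ is universal if and only if
every $g\colon A\to C$ is the target of a universal $2$-cell
$u\colon(f,h)\to g$, and for each such $u$ and each $h'$ parallel to
$h$, the map $y\mapsto u(1,y)$ is a bijection $M(h';h)\to M(f,h';g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All 3-cells are universal, so a factorisation of a 2-cell $\gamma$
through $\alpha$ is an equation saying that $\alpha$ and $\beta$
compose to $\gamma$.  It is universal just when $\beta$ is the only
solution in its frame.  Indeed, a unary 3-cell $\beta'\to\beta$ exists
just when $\beta'=\beta$, and in that case the 4-cell required by
Definition~\ref{ufact} exists because every 4-frame is occupied.
Substituting this into Definitions~\ref{ucell} and~\ref{ufact} gives
both statements.
\end{proof}

By (i), identity 2-cells are universal.  Also, if $u$ is universal and
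$\theta$ is unary, then $\theta u$ is universal just when
precomposition with $\theta$ is always bijective.  That is,
\begin{equation}\label{inv}
\theta u \text{ is universal}\iff\theta\text{ is invertible}.
\end{equation}
Following Hermida, call $M$ \emph{representable} if every path is the
source of a universal 2-cell and universal 2-cells are closed under
composition.  This is Definition~\ref{opic} for $k=2$.  We shall see
that the conditions for $k=1$ follow.

\subsection{The multi-bicategory presented by a bicategory}

\begin{definition}
A \emph{lax map} $G$ from a bicategory $\B$ to a multi-bicategory $M$
consists of a function on 0-cells, functors $\B(A,B)\to M(GA,GB)$, and
2-cells
\[ \mu_{f,g}\colon(Gf,Gg)\to G(f\otimes g),\qquad
   \eta_A\colon(\,)\to GI_A. \]
Suppressing indices and writing $s\cdot t=\mu(s,t)$, we require
\begin{align}
G(\alpha\otimes\beta)\,(s\cdot t)&=(G\alpha\;s)\cdot(G\beta\;t),\tag{N}\\
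Ga\,((s\cdot t)\cdot u)&=s\cdot(t\cdot u),\tag{A}\\
Gl\,(\eta\cdot s)&=s,\tag{L}\\
Gr\,(s\cdot\eta)&=s\tag{R}
\end{align}
for all 2-cells $s,t,u$ of $M$ with the appropriate targets.
\end{definition}

It is enough that these hold when $s,t,u$ are identities, since the
general case follows by composition.  We need one example.

\begin{lemma}\label{cayley}
Let $E_A=\coprod_Z\B(Z,A)$.  Let $E$ be the multi-bicategory whose
$0$-cells are the categories $E_A$, whose $1$-cells are functors, and
whose $2$-cells $(F_1,\dots,F_m)\to F$ are natural transformations
$F_m\cdots F_1\Rightarrow F$.  There is a lax map $P\colon\B\to E$ with
\[ PA=E_A,\quad Pf=-\otimes f,\quad (P\alpha)_x=1_x\otimes\alpha,\quad
   (\mu_{f,g})_x=a_{x,f,g},\quad \eta_x=r_x^{-1}. \]
\end{lemma}

\begin{proof}
At an object $x$, equation (N) is naturality of $a$, while (A) and (L)
read
\begin{align*}
(1_x\otimes a_{f,g,h})\,a_{x,f\otimes g,h}\,(a_{x,f,g}\otimes1_h)
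   &=a_{x,f,g\otimes h}\,a_{x\otimes f,g,h},\\
(1_x\otimes l_f)\,a_{x,I,f}\,(r_x^{-1}\otimes1_f)&=1.
\end{align*}
These are the pentagon and the triangle.  For (R), put
$\rho=Pr\,(1_{Pf}\cdot\eta)$.  By (N), the triangle, (A) and (L),
\[ \rho\cdot1_{PI}
 =P(r\otimes1)\,((1\cdot\eta)\cdot1)
 =P(1\otimes l)\,(1\cdot(\eta\cdot1))
 =1\cdot1. \]
At $x$ this says $a_{x,f,I}\,(\rho_x\otimes1_I)=a_{x,f,I}$.  So
$\rho_x\otimes1_I=1$, and $\rho_x=1$ by naturality of $r$.
\end{proof}

\begin{definition}
The multi-bicategory $N\B$ has the 0-cells and 1-cells of $\B$.  Its
2-cells are generated by the 2-cells of $\B$, as unary cells, together
with symbols
\[ \mu_{f,g}\colon(f,g)\to f\otimes g,\qquad \eta_A\colon(\,)\to I_A. \]
The relations are (N), (A), (L), (R), with $G$ omitted, and the
equations giving vertical composites and identity 2-cells in $\B$.
\end{definition}

So a 2-cell of $N\B$ is a tree of generators, modulo the least
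congruence containing the relations, and composition is grafting.  By
construction,
\begin{equation}\label{pres}
\{\text{morphisms }N\B\to M\}\;\cong\;\{\text{lax maps }\B\to M\}.
\end{equation}
A \emph{bracketing} is a 2-cell built from identities and cells
$\eta_A$ by the product $s\cdot t$, such as
$(1_f\cdot\eta)\cdot(1_g\cdot1_h)$.  Every path is the source of a
bracketing.

\begin{proposition}[Normal form]\label{normal}
Let $t\colon\Gamma\to f$ be a bracketing in $N\B$.  Every $2$-cell
$\Gamma\to g$ of $N\B$ is $\alpha t$ for a unique $2$-cell
$\alpha\colon f\to g$ of $\B$.  Moreover, bracketings are universal
and $N\B$ is representable.
\end{proposition}

\begin{proof}
Write $s\approx s'$ if $s'=\theta s$ for some invertible 2-cell
$\theta$ of $\B$.  By (N) the product respects this equivalence
relation, and by (A), (L) and (R) it is associative and unital up to
$\approx$.  Deleting redundant units and moving brackets to the left,
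as in a monoid, we see that any two bracketings with the same source
are equivalent.

\emph{Existence.}  The cells $\alpha s$, with $\alpha$ in $\B$ and $s$
any bracketing, include the identities and the $\eta_A$.  They are
closed under applying the other generators, since
\[ \beta(\alpha s)=(\beta\alpha)s,\qquad
   (\alpha s)\cdot(\alpha's')=(\alpha\otimes\alpha')(s\cdot s'). \]
By induction on trees, every cell has this form.  If its source is
$\Gamma$ then $s\approx t$, so we may take $s=t$.

\emph{Uniqueness.}  Suppose $\alpha t=\beta t$, and apply the morphism
$N\B\to E$ given by Lemma~\ref{cayley} and (\ref{pres}).  The image of
$t$ is pasted from $a$ and $r^{-1}$, so it is an invertible natural
transformation.  Hence $P\alpha=P\beta$.  In particular
$1_I\otimes\alpha=1_I\otimes\beta$, and $\alpha=\beta$ by naturality
of $l$.

\emph{Representability.}  The case $t=1_f$ identifies the unary cells
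of $N\B$ with the 2-cells of $\B$.  The general case then says that
bracketings are universal.  By (\ref{inv}), the universal cells are
exactly those equivalent to bracketings.  If $u\approx t$ and
$u_i\approx t_i$, with $t$ and the $t_i$ bracketings, then
\[ u(u_1,\dots,u_m)\approx t(u_1,\dots,u_m)\approx t(t_1,\dots,t_m), \]
where the second step holds because the product respects $\approx$.
The last cell is a bracketing, so the first is universal.
\end{proof}

\section{Bicategories}\label{bicat}

\subsection{The main theorem}

\begin{theorem}[Cheng]\label{main}
The category $\Opic$ is equivalent to the category $\Bicat$ of
bicategories and lax functors.
\end{theorem}

As in \cite{che1}, we first make some choices.  A \emph{bias} is a
choice of universal 2-cells
\[ c_{f,g}\colon(f,g)\to f\otimes g,\qquad\iota_A\colon(\,)\to I_A \]
for all composable $f,g$ and all $A$; this names their targets.  Let
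$\Opic_b$ be the category of biased opetopic 2-categories, with
morphisms that ignore the bias.

\begin{proposition}\label{zeta}
There is a functor $\zeta\colon\Opic_b\to\Bicat$ that is full, faithful
and surjective on objects.
\end{proposition}

\begin{proof}
There are four steps.

\medskip\noindent$\bullet$ \emph{The bicategory $\zeta X$.}

Let $X$ be any representable multi-bicategory with a bias.  Give
$\zeta X$ the 0-cells of $X$, the hom-categories $X(A,B)$, and the
1-cells $f\otimes g$ and $I_A$ just named.  Put $\mu=c$ and
$\eta=\iota$.  Every bracketing in $X$ is a composite of universal
cells, and so is universal.  Hence (N), (A), (L) and (R), with $G$
omitted and $s,t,u$ identities, define unique unary cells
$\alpha\otimes\beta$, $a$, $l$ and $r$.  The last three are invertible
by (\ref{inv}).

Two parallel unary cells are equal if they agree on one bracketing.
Using (N), (A), (L) and (R), this gives the axioms as follows, where
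$s,t,u,v$ are identities.
\[
\begin{array}{l|l|l}
\text{axiom}&\text{apply both sides to}&\text{common value}\\ \hline
1\otimes1=1 & s\cdot t & s\cdot t\\
(\alpha'\otimes\beta')(\alpha\otimes\beta)
   =\alpha'\alpha\otimes\beta'\beta
   & s\cdot t & \alpha'\alpha s\cdot\beta'\beta t\\
\text{naturality of }a & (s\cdot t)\cdot u
   & \alpha s\cdot(\beta t\cdot\gamma u)\\
\text{naturality of }l & \eta\cdot s & \alpha s\\
\text{naturality of }r & s\cdot\eta & \alpha s\\
\text{pentagon} & ((s\cdot t)\cdot u)\cdot v
   & s\cdot(t\cdot(u\cdot v))\\
\text{triangle} & (s\cdot\eta)\cdot t & s\cdot t
\end{array}
\]

\medskip\noindent$\bullet$ \emph{Every such $X$ is an opetopic
$2$-category.}

Only the conditions for $k=1$ remain.  By (\ref{inv}), the universal
cells $(f,h)\to g$ are the cells $u=\theta c$ with
$\theta\colon f\otimes h\to g$ invertible.  For these,
$u(1,y)=\theta\,(1\otimes y)\,c$.  So Lemma~\ref{univ}(ii) says that
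$f\colon A\to B$ is universal just when
\[ f\otimes-\colon X(B,C)\to X(A,C) \]
is essentially surjective, full and faithful for every $C$.

By $l$, each $I_A$ has this property, so each 1-niche has a universal
occupant.  The property is invariant under isomorphism, and by $a$ it
is closed under $\otimes$.  The target of a universal 2-cell is
isomorphic to that of a bracketing with the same source, so it is
universal if the source 1-cells are.

\medskip\noindent$\bullet$ \emph{Surjectivity.}

Given $\B$, Proposition~\ref{normal} shows that $N\B$ is representable
and that $\mu,\eta$ form a bias.  So it is an object of $\Opic_b$.
Its unary 2-cells are those of $\B$, and its relations say that the
operations $\otimes,a,l,r$ of $\B$ satisfy the equations defining those
of $\zeta N\B$.  Hence $\zeta N\B=\B$.

\medskip\noindent$\bullet$ \emph{Morphisms.}

Let $X$ and $Y$ be biased opetopic 2-categories.  By the definition of
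$\zeta X$, the cells $c$ and $\iota$ form a lax map $\zeta X\to X$.
The resulting morphism
\[ N\zeta X\longrightarrow X \]
is the identity on 0-cells and 1-cells, and sends $\alpha t$ to
$\alpha t$ for each bracketing $t$.  For fixed $t$, each cell with the
same source as $t$ is uniquely of this form, in $N\zeta X$ by
Proposition~\ref{normal} and in $X$ by universality.  So this morphism
is an isomorphism.

Next, lax maps $\B\to Y$ are the same as lax functors $\B\to\zeta Y$.
Indeed, since the chosen cells of $Y$ are universal, the equations
\[ \mu=\phi\,c,\qquad\eta=\phi\,\iota \]
match the two kinds of data bijectively.  Applying the four equations
(\ref{lax}) to the universal cells $c$, $c(c,1)$, $c(\iota,1)$ and
$c(1,\iota)$ respectively turns them into the equivalent equations
\begin{align*}
G(\alpha\otimes\beta)\,\mu&=\mu(G\alpha,G\beta), &
Ga\;\mu(\mu,1)&=\mu(1,\mu),\\
Gl\;\mu(\eta,1)&=1, & Gr\;\mu(1,\eta)&=1,
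\end{align*}
which are (N), (A), (L) and (R).

Together with (\ref{pres}), these facts give bijections
\[ \mathrm{Hom}(X,Y)\cong\mathrm{Hom}(N\zeta X,Y)
   \cong\{\text{lax maps }\zeta X\to Y\}
   \cong\Bicat(\zeta X,\zeta Y). \]
Define $\zeta$ on morphisms to be their composite.  Explicitly,
$\zeta F$ acts as $F$ on cells, and its constraints are determined by
\begin{equation}\label{phi}
Fc=\phi\,c,\qquad F\iota=\phi\,\iota.
\end{equation}
If $F$ is an identity then $\phi=1$.  For a composite we have
$F'Fc=F'(\phi\,c)=(F'\phi)\,\phi'\,c$, and likewise for $\iota$, which
is the rule for composing lax functors.  So $\zeta$ is a functor, and
it is full and faithful by its definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every opetopic 2-category admits a bias, so the forgetful functor
$\Opic_b\to\Opic$ is surjective on objects as well as full and
faithful.  With Proposition~\ref{zeta} we obtain equivalences
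\[ \Opic\xleftarrow{\ \sim\ }\Opic_b\xrightarrow{\ \sim\ }\Bicat.
   \qedhere \]
\end{proof}

\begin{remarks}\
\begin{enumerate}
\item[1)] The pentagon and triangle of a given bicategory were used
only in Lemma~\ref{cayley}.  That lemma asks less of the Cayley
representation than the argument of \cite{js} does.  We need only
faithfulness, so we do not introduce equivariant functors and
transformations or prove fullness.
\item[2)] Coherence is now a consequence.  By (N), (A), (L) and (R),
a formal composite of constraints and their inverses carries the
bracketing of its formal source to that of its formal target.  By
Proposition~\ref{normal}, at most one 2-cell of $\B$ does this.
\end{enumerate}
\end{remarks}

\subsection{Strictness}

The weak and strict forms of the comparison in \cite{che1} can be read
off from~(\ref{phi}).

\begin{proposition}
Let $F$ be a morphism of $\Opic_b$.  The constraints of $\zeta F$ are
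identities if and only if $F$ preserves the bias.  They are invertible
if and only if $F$ preserves universal cells.
\end{proposition}

\begin{proof}
The first claim is immediate from (\ref{phi}).  By (\ref{phi}) and
(\ref{inv}), the constraints are invertible just when all $Fc$ and
$F\iota$ are universal.  It remains to show that $F$ then preserves all
universal cells.  It sends bracketings to composites of universal
cells, so by (\ref{inv}) it preserves universal 2-cells.  Above
dimension 2 there is nothing to prove.

The universal 1-cells are the equivalences of $\zeta X$.  Indeed, if
$f$ is an equivalence then so is each functor $f\otimes-$.  Conversely,
if $f$ is universal, choose $g$ with $f\otimes g\cong I$.  Then
$f\otimes(g\otimes f)\cong f\otimes I$, and so $g\otimes f\cong I$.
A lax functor with invertible constraints preserves equivalences, which
finishes the proof.
\end{proof}

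\subsection{Conclusions}

The same four equations serve three purposes.  They define the
bicategory of a biased opetopic 2-category, they express the axioms for
a lax functor, and they present the opetopic 2-category of a
bicategory.  Once the presentation is taken as the starting point,
there is no formula for general composites to write down or verify, and
the comparison rests on Proposition~\ref{normal}.

\end{document}
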